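\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{main}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Minimal weight expansions in real bases]{Minimal weight expansions in real bases and the best digit sets for signed binary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider expansions in a real base $\beta>1$ whose digits are signed sums of elements of a finite set $A$ of algebraic numbers, and we ask for the smallest possible number of summands per position. We determine this minimal weight for Lebesgue almost every real number, in every base. For algebraic $\beta$ we show that no real number needs a larger weight than a typical one, unless $\beta$ is a Pisot number and $A\subseteq\Q(\beta)$, in which case some do. As an application we find the infimum of the number of additions per bit that signed binary expansions can achieve with $m$ precomputed integers. For $m\ge2$ it is the same in the worst case as on average. For $m=2$ it equals $0.1733\ldots$, whereas the window method needs $\frac14$ on average.
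\end{abstract}

\section{Introduction}
To compute a multiple $NQ$ of a point $Q$ on an elliptic curve from a binary expansion of $N$, one spends a doubling on every position and an addition on every non-zero digit. Subtraction is as cheap as addition, so the digit $-1$ comes for free. With it the proportion of non-zero digits can be reduced to $\frac13$ on average and $\frac12$ in the worst case, and no further (\cite{Rei60,AW93}). Dajani and Kalle \cite{DK20}, building on \cite{DKL06}, generate signed binary expansions with a family of interval maps $S_\eta(x)=2x-d(x)\eta$. They prove that the typical frequency of the digit 0 is at most $\frac23$, with equality exactly for $\eta\in\big[\frac65,\frac32\big]$.

The underlying question is how sparse an expansion can be, and there are two ways to get below $\frac13$. One is to change the base. Frougny and Steiner \cite{FS08} showed that in a Pisot base the words of minimal weight form a regular language, and they computed the average weight for the golden mean, the tribonacci number and the smallest Pisot number. For general bases we know only of bounds, such as those of Dettmann \cite{Det25} for non-negative digits. The other way is to precompute a few multiples $aQ$ and use them as extra digits. The standard choice is the window method with $a=1,3,\ldots,2m-1$. For $m$ a power of 2 it has average weight $1/(\log_2m+3)$, which is optimal for these digits (\cite{MS06}). In this article we treat all bases, and we optimise over all digit sets.

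\vskip .2cm
Fix a real number $\beta>1$ and a finite set $A$ of real algebraic numbers with $1\in A$. A {\em digit} is an element $d$ of the additive group generated by $A$. Its {\em weight} $\|d\|$ is the least number of terms $\pm a$, $a\in A$, with sum $d$. For $A=\{1\}$ the digits are the integers and $\|d\|=|d|$, as in \cite{FS08}. The {\em minimal weight} of $x\in\R$ is
\[ \omega(x)=\inf\Big\{\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\|d_k\| \,:\, x=\sum_{k\ge1}\frac{d_k}{\beta^k}\Big\}.\]
Let $X_n$ be the set of values $\gamma=d_1\beta^{n-1}+\cdots+d_n$ of words of $n$ digits, and let $\|\gamma\|_n$ be the least weight $\|d_1\|+\cdots+\|d_n\|$ of such a word with value $\gamma$. For $s>0$ put
\[ Z_n(s)=\sum_{\gamma\in X_n}e^{-s\|\gamma\|_n},\qquad P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s).\]
Each value is counted once, so $P$ reflects the algebraic relations between $\beta$ and $A$. It contains no information on how the values are spread over the line. Our first result says that it nevertheless determines the minimal weight.

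\begin{main}\label{t:typical}
For every $\beta>1$ and Lebesgue almost every $x\in\R$,
\[ \omega(x)=w(\beta,A):=\sup_{s>0}\frac{\log\beta-P(s)}{s},\]
and the infimum defining $\omega(x)$ is attained.
\end{main}

For transcendental $\beta$ this gives a closed formula (Corollary~\ref{c:trans}). In these bases, in contrast with \cite{DK20}, the minimum is not attained by any map with an absolutely continuous invariant probability measure (Proposition~\ref{p:nomap}).

Next consider the worst case, $w^*(\beta,A)=\sup_{x\in\R}\omega(x)$. The gap between $\frac13$ and $\frac12$ in base 2 turns out to be an arithmetic exception. Recall that an algebraic integer $\beta>1$ is a {\em Pisot number} if its other conjugates lie in the open unit disc. This includes the integers $\beta\ge2$. It is a {\em Salem number} if they lie in the closed unit disc and at least one lies on the circle.

\begin{main}\label{t:worst}
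Let $\beta>1$ be algebraic. If $\beta$ is a Pisot number and $A\subseteq\Q(\beta)$, then $w^*(\beta,A)>w(\beta,A)$. In all other cases $w^*(\beta,A)=w(\beta,A)$, and every real number has an expansion of average weight at most $w(\beta,A)$.
\end{main}

These two theorems settle the asymptotic problem of choosing digits in base 2. For $m\ge2$ let
\[ w_m=\sup_{1<z<2}\frac{\log2-m\log z}{\log2-\log(z^2-z)}.\]

\begin{main}\label{t:binary}
Let $m\ge2$.
\begin{itemize}
\item[(i)] If $t<w_m$ and $A$ is any set of $m$ integers, then only an exponentially small proportion of the integers in $[0,2^n)$ are sums of at most $tn$ terms $\pm2^ja$ with $j\ge0$ and $a\in A$.
\item[(ii)] If $t>w_m$, then there is a set $A$ of $m$ odd positive integers, containing 1, such that for all large $n$ every integer in $[0,2^n)$ is a sum of at most $tn$ terms $\pm2^ja$ with $0\le j<n$ and $a\in A$.
\end{itemize}
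\end{main}

The table compares $w_m$ with the window method. For large $m$ we have $1/w_m=\log_2m+\log_2\log_2m+O(1)$.
\[
\begin{array}{l|ccc}
m & 2 & 4 & 8\\ \hline
\text{window method, worst case} & 0.3333 & 0.2500 & 0.2000\\
\text{window method, average} & 0.2500 & 0.2000 & 0.1667\\
w_m & 0.1733 & 0.1386 & 0.1177
\end{array}
\]

\vskip .2cm
The proofs use the dimension theory of self-similar measures, recalled in Theorem~\ref{t:ss}. That theory produces sets of cheap numbers of almost full dimension, but not of positive measure. Absolute continuity is available for generic bases (\cite{SS16}), but it can fail in a given base. We close the gap with a concentration inequality that holds in all bases. Using concentration to pass from a set of not too small measure to almost everything is the idea of the blowing-up lemma in information theory (\cite{AGK76,Mar86}). For Salem numbers we average along the central direction of a toral automorphism, whose role was brought out by Lindenstrauss and Schmidt \cite{LS04}. For Pisot numbers we combine the cutting of words from \cite{FS08} with an argument modelled on the subordination principle of ergodic optimisation (\cite{Bou01}).

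The results have three limitations. A position may carry several summands, so we count additions and do not confine the digits to a prescribed finite set. We do not treat the worst case in transcendental bases. Finally, Theorem~\ref{t:binary} is asymptotic, and we give no bound on the size of the elements of $A$.

\vskip .2cm
In Section 2 we reduce the problem to approximations of finite length and prove the concentration inequality. Section 3 contains the proof of Theorem~\ref{t:typical} and its consequences for transcendental bases. Theorem~\ref{t:worst} is proved in Section 4 and Theorem~\ref{t:binary} in Section 5.

\section{First results on the minimal weight}

\subsection{Preliminaries on words and self-similar measures}
We write $m=\#A$, $w=w(\beta,A)$ and $w^*=w^*(\beta,A)$. Lebesgue measure is denoted by $\lambda$ and Shannon entropy by $H$. The positive constants $c$ and $C$ depend only on $\beta$ and $A$, unless a subscript indicates otherwise, and may change from line to line.

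Prefixing zeros shows that $X_n\subseteq X_{n+1}$ and $\|\gamma\|_{n+1}\le\|\gamma\|_n$. Cutting a word of least weight in two gives $Z_{n+k}\le Z_nZ_k$. Hence the limit $P(s)$ exists and
\begin{equation}\label{q:P}
0\le P(s)\le\frac1n\log Z_n(s)\le\log Z_1(s)\le m\log\coth\frac s2 .
\end{equation}
Taking $s$ large, we see that $w>0$.

Let $\varrho\in(0,1)$. A finite set $\mathcal T\subseteq\R$ is {\em free} for $\varrho$ if for each $k$ the sums $\sum_{j=1}^kt_j\varrho^j$ with $(t_j)\in\mathcal T^k$ are pairwise distinct.

\begin{theorem}\label{t:ss}
Let $\mathcal T$ be a finite set of real algebraic numbers that is free for $\varrho$. Let $\mu$ be the law of $\sum_{j\ge1}t_j\varrho^j$, where the $t_j\in\mathcal T$ are independent with a common law $p$.
\begin{itemize}
\item[(i)] For $\mu$-almost every $x$,
\[ \lim_{r\downarrow0}\frac{\log\mu([x-r,x+r])}{\log r}=\min\Big\{1,\frac{H(p)}{\log(1/\varrho)}\Big\}.\]
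\item[(ii)] If $\varrho$ is algebraic and $\max p\le\varrho$, then for each $\eta>0$ there is a $C_{\mu,\eta}$ such that $\mu([x-r,x+r])\le C_{\mu,\eta}r^{1-\eta}$ for all $x\in\R$ and $r>0$.
\end{itemize}
\end{theorem}

The limit in (i), called the dimension of $\mu$, exists by \cite{FH09}. Its value is due to Hochman \cite{Hoc14} for algebraic $\varrho$, to Rapaport and Varj\'u \cite[Theorem A.1]{RV24} for rational $\mathcal T$, following \cite{Var19}, and to Feng and Feng \cite{FF24} in general. It is also a case of the recent formula in \cite{OAI26}. Part (ii) is due to Shmerkin. A free system with algebraic parameters is exponentially separated (\cite{Hoc14}), so all $L^q$ dimensions of $\mu$ with $q>1$ equal 1 by \cite[Theorem 6.2]{Shm19}, and \cite[Lemma 1.7]{Shm19} gives the bound.

\subsection{Approximations of finite length}
For $x\in\R$ and $n\ge1$ let
\[ W_n(x)=\min_{\gamma\in X_n}\big(\|\gamma\|_n+|\beta^nx-\gamma|\big),\qquad M_n=\max_{|x|\le1}W_n(x).\]
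If $|\beta^nx-\gamma|\ge1$, then moving $\gamma$ by 1 towards $\beta^nx$ does not increase the expression in brackets. So the minimum is attained by some $\gamma$ with $|\beta^nx-\gamma|\le1$, and we call such a $\gamma$ {\em optimal for $x$}. Changing one digit by $\pm1$ and concatenating words give
\begin{gather}
|W_n(x+\beta^{-k})-W_n(x)|\le1\quad(1\le k\le n),\qquad |W_n(x)-W_n(y)|\le\beta^n|x-y|,\label{q:lip}\\
W_{n+k}(x)\le\|\gamma\|_n+W_k(\beta^nx-\gamma)\quad(\gamma\in X_n).\label{q:concat}
\end{gather}
In particular $M_{n+k}\le M_n+M_k$, and $W_n\le C_Jn$ on any bounded interval $J$. Translating $x$ by a multiple of $\frac1\beta$ only affects the first digit, so in studying $\omega(x)$ we may assume that $|x|\le1$.

\begin{lemma}\label{l:finite}
\begin{itemize}
\item[(i)] For every $x$ we have $\omega(x)\ge\liminf_n\frac1nW_n(x)$.
\item[(ii)] We have $w^*=\lim_n\frac1nM_n=\inf_n\frac1nM_n$, and every $x$ has an expansion of average weight at most $w^*$.
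\end{itemize}
\end{lemma}

\begin{proof}
(i) Take an expansion of $x$ with $\sum_{k\le n}\|d_k\|=O(n)$ and let $R_n=\sum_{k>n}\|d_k\|\beta^{n-k}$. Then $\sum_{n\le N}R_n=O(N)$, so $R_n$ is bounded along a subsequence. Now use $W_n(x)\le\sum_{k\le n}\|d_k\|+CR_n$.

(ii) Let $\tau=\lim_n\frac1nM_n=\inf_n\frac1nM_n$. Starting from $x\in[-1,1]$, choose successively words of lengths $1,2,3,\ldots$, each optimal for the remainder left by the previous ones. All remainders lie in $[-1,1]$, so we get an expansion of $x$ of average weight at most $\tau$.

Suppose that for each $x\in[-1,1]$ there is an $n$ with $W_n(x)<\tau n$. By continuity and compactness there are $n_0$ and $\delta>0$ such that we can always take $n\le n_0$ and $W_n(x)\le(\tau-\delta)n$. Concatenating the corresponding optimal words gives $M_N\le(\tau-\delta)N+O(1)$, a contradiction. So some $x$ has $W_n(x)\ge\tau n$ for all $n$, and then $\omega(x)\ge\tau$ by (i).
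\end{proof}

\subsection{Concentration}
Call $F:\R\to\R$ {\em $(n,\kappa)$-regular} if $F/\kappa$ satisfies the two inequalities \eqref{q:lip}. Write $\overline F=\beta\int_0^{1/\beta}F\,d\lambda$. The digits of a uniformly distributed number in base $\beta$ are in general not independent. In the next proof we avoid this problem by using independent real digits.

\begin{prop}\label{p:conc}
If $F$ is $(n,\kappa)$-regular, then for every bounded interval $J$ and every $t\ge0$,
\[ \lambda\big(\{x\in J\,:\,|F(x)-\overline F|\ge\kappa t\}\big)\le C_J\,e^{-ct^2/n},\qquad c=\frac1{4\beta^2}.\]
\end{prop}

\begin{proof}
We may take $\kappa=1$. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$, and put $Y_k=\sum_{j\le k}\beta^{-j}U_j$. Then $\mathbb E[F(Y_n)\mid U_1,\ldots,U_k]=F_k(Y_k)$, where $F_k(y)=\mathbb E\,F(y+Y_n-Y_k)$. For $k<n$ the function $F_k$ is an average of translates of
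\[ y\mapsto\int_0^1F(y+\beta^{-k-1}u)\,du .\]
The derivative of this function is $\beta^{k+1}\big(F(y+\beta^{-k-1})-F(y)\big)$. Hence $F_k$ is $\beta^{k+1}$-Lipschitz, and this also holds for $F_n=F$. Varying $U_k$ therefore changes $F_k(Y_k)$ by at most $\beta$, so the martingale $(F_k(Y_k))_k$ has increments bounded by $\beta$. The Azuma--Hoeffding inequality gives
\[ \mathbb P\big(|F(Y_n)-\mathbb E\,F(Y_n)|\ge t\big)\le2e^{-t^2/(2n\beta^2)}.\]
Let $Y'\in[0,\frac1\beta)$ be the reduction of $Y_n$ modulo $\frac1\beta$. It is uniformly distributed because of the term $\beta^{-1}U_1$, so $\mathbb E\,F(Y')=\overline F$. Regularity gives $|F(Y')-F(Y_n)|\le\frac\beta{\beta-1}$.

Finally, $J$ is covered by finitely many translates of $[0,\frac1\beta)$ by multiples of $\frac1\beta$, and these translations change $F$ by a bounded amount. So the measure in question is at most $C_J\exp\big(-(t-b)_+^2/(2n\beta^2)\big)$ with $b$ depending only on $\beta$ and $J$. Since $(t-b)_+^2\ge\frac12t^2-b^2$, the result follows.
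\end{proof}

\section{The minimal weight of a typical number}
By \eqref{q:lip} the function $W_n$ is $(n,1)$-regular, so the main task is to find the limit of $\frac1n\overline W_n$. For the lower bound, Jensen's inequality gives
\[ e^{-s\overline W_n}\le\beta\int_\R e^{-sW_n}\,d\lambda\le\beta\sum_{\gamma\in X_n}e^{-s\|\gamma\|_n}\int_\R e^{-s|\beta^nx-\gamma|}\,dx=\frac{2\beta}s\,\beta^{-n}Z_n(s)\]
for all $s>0$. Hence
\begin{equation}\label{q:lower}
\liminf_{n\to\infty}\frac1n\overline W_n\ge w,
\end{equation}
and in particular $w<\infty$. For the upper bound we construct cheap self-similar measures of almost full dimension. The separation estimate in the next proof is of the kind introduced by Garsia \cite{Gar62}. For a place $v$ of a number field, $|\cdot|_v$ denotes the absolute value that extends the usual or a $p$-adic absolute value of $\Q$.

\begin{lemma}\label{l:measure}
For each $\varepsilon>0$ there are an $L\ge1$ and independent, identically distributed random elements $\gamma_1,\gamma_2,\ldots$ of $X_L$ with the following properties. Their law is symmetric and finitely supported, $\mathbb E\|\gamma_1\|_L\le wL$, and the law of $Y=\sum_{j\ge1}\gamma_j\beta^{-Lj}$ has dimension at least $1-\varepsilon$.
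\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and let $\gamma\in X_\ell$ have law $e^{-s\|\gamma\|_\ell}/Z_\ell(s)$. Its entropy $\log Z_\ell(s)+s\,\mathbb E\|\gamma\|_\ell$ is continuous in $s$. It tends to $\infty$ as $s\to0$ and to 0 as $s\to\infty$. Choose $s$ such that it equals $\ell\log\beta$. Then by \eqref{q:P},
\[ \mathbb E\|\gamma\|_\ell=\frac{\ell\log\beta-\log Z_\ell(s)}s\le w\ell.\]
Let $\gamma_1=\gamma$ if $\|\gamma\|_\ell\le R$ and $\gamma_1=0$ otherwise, with $R$ to be chosen.

If $\beta$ is transcendental, take $L=\ell=1$. Every finite set of digits is free for $\frac1\beta$, and $H(\gamma_1)\to\log\beta$ as $R\to\infty$. So Theorem~\ref{t:ss}(i) gives the result.

Now let $\beta$ be algebraic and take $R=\ell^2$. The event $E=\{\|\gamma\|_\ell>\ell^2\}$ has probability at most $w/\ell$. Every law on $X_\ell$ has entropy at most $\log Z_\ell(\sigma)$ plus $\sigma$ times its mean weight, for any $\sigma>0$. We apply this with $\sigma=1/\ell$ to the law of $\gamma$ conditioned on $E$. Together with \eqref{q:P} it yields
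\[ H(\gamma)-H(\gamma_1)\le\log2+\mathbb P(E)\log Z_\ell(1/\ell)+\tfrac1\ell\,\mathbb E\|\gamma\|_\ell=O(\log\ell).\]

We claim that the range of $\gamma_1$ is free for $\beta^{-L}$ if $L=\ell+\lceil C_0\log\ell\rceil$, where $C_0$ is a large constant and $\ell\ge2$. Otherwise there is a finite relation
\[ 0\ne\delta_0=-\sum_{j\ge1}\delta_j\beta^{-Lj},\qquad\delta_j\in X_\ell,\quad\|\delta_j\|_\ell\le2\ell^2\quad(j\ge0).\]
Let $v$ be a place of $K=\Q(\beta,A)$. Put $C_v=\max_{a\in A}|a|_v$ if $v$ is finite and $C_v=C\ell^2$ if $v$ is infinite. If $|\beta|_v\le1$, then $|\delta_0|_v\le C_v$ directly. If $|\beta|_v>1$, then the relation gives $|\delta_0|_v\le C_v|\beta|_v^{\ell-L}$. Almost all $C_v$ equal 1, so the product formula gives $1\le C\ell^{2[K:\Q]}\beta^{\ell-L}$. This is false for large $C_0$, which proves the claim.

By Theorem~\ref{t:ss}(i) the dimension of the law of $Y$ is $\min\{1,H(\gamma_1)/(L\log\beta)\}$, and this tends to 1 as $\ell\to\infty$.
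\end{proof}

\begin{lemma}\label{l:blowup}
For all large $n$ let $F_n$ be $(n,\kappa)$-regular, with $\kappa$ independent of $n$. Suppose that for each $\varepsilon>0$ the variable $Y$ from Lemma~\ref{l:measure} satisfies $\mathbb P\big(F_n(Y)\le(w+\varepsilon)n\big)\to1$. Then $\limsup_n\frac1n\overline F_n\le w$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $Y$. By Egorov's Theorem there is a set $E$ with $\mu(E)>\frac12$ such that $\mu([x-\beta^{-n},x+\beta^{-n}])\le\beta^{-(1-2\varepsilon)n}$ for all $x\in E$ and all large $n$. For large $n$ the set $E\cap\{F_n\le(w+\varepsilon)n\}$ has $\mu$-measure at least $\frac14$. So at least $\frac14\beta^{(1-2\varepsilon)n}$ of the intervals $[i\beta^{-n},(i+1)\beta^{-n})$ meet it in positive $\mu$-measure.

These intervals lie in a bounded interval independent of $n$, their total length is at least $\frac14\beta^{-2\varepsilon n}$, and on them $F_n\le(w+\varepsilon)n+\kappa$. Proposition~\ref{p:conc} now gives
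\[ \limsup_{n\to\infty}\frac1n\overline F_n\le w+\varepsilon+\kappa\sqrt{2\varepsilon\log\beta/c}.\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
With $Y$ as in Lemma~\ref{l:measure}, put
\begin{equation}\label{q:gn}
g_n=\sum_{1\le j\le n/L}\gamma_j\beta^{n-Lj}\in X_n.
\end{equation}
Then $\beta^nY-g_n$ is bounded, and by the law of large numbers $\|g_n\|_n\le(w+\frac\varepsilon2)n$ with probability tending to 1. So Lemma~\ref{l:blowup} applies to $W_n$, and with \eqref{q:lower} we get
\begin{equation}\label{q:mean}
\lim_{n\to\infty}\frac1n\overline W_n=w.
\end{equation}
By Proposition~\ref{p:conc} and the Borel--Cantelli Lemma, $\frac1nW_n(x)\to w$ for almost every $x$. Lemma~\ref{l:finite}(i) shows that $\omega(x)\ge w$ for these $x$.

It remains to construct an expansion of weight $w$ for almost every $x\in[-1,1]$. Let $N_j=1+2+\cdots+j$ and $x_j=\beta^{-N_j}\lfloor\beta^{N_j}x\rfloor$, and put $N_0=0$ and $h_0=0$. Given $h_{j-1}$, let $\delta_j\in X_j$ be optimal for $\beta^{N_{j-1}}x_j-h_{j-1}$, chosen by a fixed rule, and put $h_j=\beta^jh_{j-1}+\delta_j$. The remainders $r_j=\beta^{N_j}x-h_j$ satisfy $|r_j|\le2$, and \eqref{q:lip} gives
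\[ \|\delta_j\|_j\le W_j(r_{j-1})+1.\]
The number $h_j$ depends only on $x_1,\ldots,x_j$. So $[-1,1]$ splits into at most $C\beta^{N_j}$ intervals on each of which $x\mapsto r_j$ is affine with slope $\beta^{N_j}$. Consequently $\lambda(\{x\,:\,r_j\in E\})\le C\lambda(E)$ for every Borel set $E$.

Proposition~\ref{p:conc} and the Borel--Cantelli Lemma now show that for almost every $x$ we have $\|\delta_j\|_j\le\overline W_j+j^{2/3}+1$ for all large $j$. Concatenating words of least weight for $\delta_1,\delta_2,\ldots$ gives an expansion of $x$. By \eqref{q:mean} and since $j=o(N_j)$, its average weight is at most $w$.
\end{proof}

\begin{cor}\label{c:trans}
Let $A=\{1\}$ and let $u>0$ be the solution of $\arsinh u+u\arsinh\frac1u=\log\beta$. Then $w\ge u$, with equality if and only if $\beta$ is transcendental.
\end{cor}

\begin{proof}
If $\beta$ is transcendental, then distinct words of length $n$ have distinct values, so $P(s)=\log\coth\frac s2$. The minimum of $\log\coth\frac s2+su$ is attained at $\sinh s=\frac1u$ and equals $\arsinh u+u\arsinh\frac1u$. Hence $w=u$, and the supremum defining $w$ is attained at this $s$. If $\beta$ is algebraic, then two words of some length $n$ have the same value. So $Z_n<Z_1^n$, and \eqref{q:P} gives $P(s)<\log\coth\frac s2$ for all $s$. Hence $w>u$.
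\end{proof}

For example, the minimal weight is $\frac13$ in base 2, but about $0.214$ in every transcendental base close to 2. The maps $S_\eta$ with $\eta\in\big[\frac65,\frac32\big]$ from \cite{DK20} have no counterpart in those bases.

\begin{prop}\label{p:nomap}
Let $\beta$ be transcendental and let $S(x)=\beta x-d(x)$, where $d$ is a Borel function from $\R$ to the digits. If $\mu$ is an absolutely continuous $S$-invariant probability measure, then $\int\|d\|\,d\mu>w$.
\end{prop}

\begin{proof}
Here $P=\log Z_1$, which tends to $\infty$ as $s\to0$ and to 0 as $s\to\infty$. So the supremum defining $w$ is attained at some $s$. Let $p(d)=e^{-s\|d\|}/Z_1(s)$, let $f$ be the density of $\mu$, and put $g=f/(\beta\,f\circ S)$. Then $g(x)$ is the conditional probability of the digit $d(x)$ given $S(x)$, and $\mu$-almost everywhere
\[ \log\frac{p(d)}g=s\,(w-\|d\|)+\log f\circ S-\log f .\]
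We have $\int p(d)/g\,d\mu\le1$. So the left-hand side has an integrable positive part and integral at most 0, with equality only if $g=p(d)$ almost everywhere.

Suppose that $\int\|d\|\,d\mu\le w$. Then $\log f\circ S-\log f$ has an integrable positive part, and truncating $\log f$ shows that its integral is 0. Hence $g=p(d)$. It follows that the digits $d\circ S^k$ are independent with law $p$, and that
\[ s\sum_{k<n}(w-\|d\circ S^k\|)=\log f-\log f\circ S^n .\]
The laws of the right-hand sides form a tight family. This is impossible for sums of independent copies of a non-constant random variable.
\end{proof}

\section{The worst case}
In this section $\beta$ is algebraic and $K=\Q(\beta,A)\subseteq\R$. Theorem~\ref{t:typical} gives $w^*\ge w$. Call a place $v$ of $K$ {\em expanding} if $|\beta|_v>1$.

Suppose that the inclusion $K\subseteq\R$ is the only expanding place. Then $\beta$ is an algebraic integer and no other embedding of $K$ fixes $\beta$. So $K=\Q(\beta)$, and $\beta$ is a Pisot or a Salem number. By Lemma~\ref{l:finite}(ii), Theorem~\ref{t:worst} therefore follows from Propositions~\ref{p:second}, \ref{p:salem} and~\ref{p:pisot} below.

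\subsection{A second expanding place}
We build a free system in which every number has many expansions. Theorem~\ref{t:ss}(ii) then prevents all of them from being expensive.

\begin{prop}\label{p:second}
If $K$ has an expanding place $v$ other than the inclusion in $\R$, then $w^*=w$.
\end{prop}

\begin{proof}
\underline{Step 1: small corrections that are large at $v$.} The set $[0,1)\cap\bigcup_nX_n$ contains elements $e_0$ with $|e_0|_v$ arbitrarily large. If $v$ is finite, take the fractional part of a high power of $\beta$. If $v$ comes from an embedding $\sigma\ne\mathrm{id}$, choose $a\in A\cup\{\beta\}$ with $\sigma a\ne a$ and take the fractional part of $ka$ for a large integer $k$. Then $\sigma e_0-e_0=k(\sigma a-a)$.

Fix $1<\theta<|\beta|_v$ and such an $e_0\in X_{k_0}$ with $|e_0|_v\ge\beta/(|\beta|_v-\theta)$. Let $e_{k+1}$ be the fractional part of $\beta e_k$. By induction,
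\[ |e_{k+1}|_v\ge|\beta|_v|e_k|_v-\beta\ge\theta|e_k|_v,\qquad\|e_k\|_{k_0+k}\le C(k+1).\]
Fix $\varepsilon>0$ and let $L$ be large. The numbers $e_k$ with $\sqrt L\le k\le2\sqrt L$ will be called {\em corrections}. They lie in $[0,1)\cap X_L$, have weight at most $C\sqrt L$, and are at mutual $v$-distance at least $c\,\theta^{\sqrt L}$.

\vskip .1cm
\underline{Step 2: a free system.} For each integer $i$ with $|i|\le2\beta^L+1$ let $\gamma_i\in X_L$ be optimal for $i\beta^{-L}$. Put $N=\lfloor\sqrt L/20\rfloor$. For each $i$ we will choose $N$ {\em blocks of type $i$}, each of the form $b=\gamma_i+e$ with $e$ a correction. Whatever the choice,
\[ |b-i|\le2,\qquad\|b\|_L\le W_L(i\beta^{-L})+C\sqrt L\le CL,\qquad|b|_v\le CL|\beta|_v^L.\]
Suppose that $\sum_{j=0}^k(b_j-b_j')\beta^{-Lj}=0$ for some blocks $b_j,b_j'$. Then
\[ |b_0-b_0'|\le\frac{4\beta^L+6}{\beta^L-1}\le5,\qquad|b_0-b_0'|_v\le C_1L,\]
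where $C_1$ does not depend on $L$. The first inequality shows that the types of $b_0$ and $b_0'$ differ by at most 9.

Now choose the blocks one at a time, in increasing order of type, so that any two whose types differ by at most 9 are at $v$-distance more than $C_1L$. This is possible: at each step fewer than $10N$ earlier blocks are relevant, and each of them excludes at most one correction. The resulting set of blocks is free for $\beta^{-L}$.

\vskip .1cm
\underline{Step 3: the measure.} Call a block of type $i$ {\em good} if $W_L(i\beta^{-L})\le(w+\varepsilon)L$, and {\em bad} otherwise. By \eqref{q:lip}, \eqref{q:mean} and Proposition~\ref{p:conc}, there are at most $CN\beta^Le^{-c\varepsilon^2L/4}\le\frac12\beta^L$ bad blocks. The number of good blocks lies between $\beta^L$ and $5N\beta^L$.

Give each bad block probability $\beta^{-L}$ and divide the remaining mass equally among the good blocks. Each good block then has probability between $\beta^{-L}/(10N)$ and $\beta^{-L}$. Let $\mu$ be the law of $\sum_{j\ge1}b_j\beta^{-Lj}$ for independent blocks with this distribution. It is supported in $[-3,3]$. By Theorem~\ref{t:ss}(ii), applied with $\beta^{L\eta}=2$,
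\begin{equation}\label{q:frostman}
\mu\big([x-5\beta^{-Lk},x+5\beta^{-Lk}]\big)\le C_\mu2^k\beta^{-Lk}\qquad(x\in\R,\ k\ge1).
\end{equation}

\vskip .1cm
\underline{Step 4: counting expansions.} If $|x|\le2$ and $b$ is any of the $N$ blocks of type $\lfloor\beta^Lx\rfloor$, then $|\beta^Lx-b|\le2$. Iterating, we find $N^k$ sequences $b_1,\ldots,b_k$ with
\[ \Big|x-\sum_{j\le k}b_j\beta^{-Lj}\Big|\le2\beta^{-Lk}.\]
A sequence with $G$ good blocks contributes at least $\beta^{-Lk}(10N)^{-G}$ to the left-hand side of \eqref{q:frostman}. So one of these sequences has $(10N)^{-G}\le C_\mu(2/N)^k$. Its number of bad blocks is at most $k\log20/\log(10N)+O(1)$, uniformly in $x$.

Since $W_{kL}(x)\le\sum_j\|b_j\|_L+2$, letting $k\to\infty$ in Lemma~\ref{l:finite}(ii) gives
\[ w^*\le w+\varepsilon+\frac C{\sqrt L}+\frac C{\log(10N)}.\]
Now let $L\to\infty$ and then $\varepsilon\to0$.
\end{proof}

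\subsection{The weight as a function on a torus}
For the rest of this section $\beta$ is a Pisot or Salem number of degree $D$, and $K=\Q(\beta)$. Write $V=K\otimes_\Q\R=\R\times V'$, where the first factor is the inclusion $K\subseteq\R$ and $V'$ is the product of the completions at the other infinite places. For all $n\ge D$ the set $X_n$ equals $\Gamma=X_D$, which is a lattice in $V$. Multiplication by $\beta$ acts on the torus $\T=V/\Gamma$ and preserves its Haar probability measure.

The functions $\|\gamma\|_D$ and $\|\beta^D\gamma\|_D$ are subadditive on $\Gamma$, so they grow at most linearly. Hence we can fix a norm $|\xi|_V=C_2\max_v|\xi_v|$ with $C_2\ge1$ such that
\begin{equation}\label{q:norm}
\|\gamma\|_n\le|\gamma|_V\quad\text{and}\quad\|\beta^n\gamma\|_n\le|\gamma|_V\qquad(\gamma\in\Gamma,\ n\ge D).
\end{equation}
For $n\ge D$ and $\xi\in V$ define
\[ \Psi_n(\xi)=\min_{\gamma\in\Gamma}\big(\|\gamma\|_n+|\beta^n\xi-\gamma|_V\big),\qquad\Phi_n(\xi)=\min_{\xi_0\in\xi+\Gamma}\big(|\xi_0|_V+\Psi_n(\xi_0)\big).\]
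Then $\Phi_n$ is a continuous function on $\T$, and $W_n(x)\le\Psi_n(x,\zeta)$ for all $(x,\zeta)\in\R\times V'$. Using \eqref{q:norm} and the fact that $\beta$ does not expand $V'$, we get
\begin{equation}\label{q:psi}
|\Psi_n(\xi+\zeta)-\Psi_n(\xi)|\le
\begin{cases}
|\beta^n\zeta|_V, & \zeta\in V,\\
|\zeta|_V, & \zeta\in\Gamma\cup V',
\end{cases}
\qquad|\Phi_n(\xi)-\Psi_n(\xi)|\le|\xi|_V.
\end{equation}

\begin{lemma}\label{l:torus}
For $n,k\ge D$ we have $\Phi_{n+k}(\xi)\le\Phi_n(\xi)+\Phi_k(\beta^n\xi)$. Moreover, $\frac1n\int_\T\Phi_n\to w$.
\end{lemma}

\begin{proof}
Write
\[ \Phi_n(\xi)=|\xi_0|_V+\|\gamma\|_n+|\beta^n\xi_0-\gamma|_V,\qquad\Phi_k(\beta^n\xi)=|\xi_1|_V+\Psi_k(\xi_1),\]
where $\xi_1=\beta^n\xi_0-\gamma'$ with $\gamma'\in\Gamma$. By \eqref{q:norm}, $\|\gamma'\|_n\le\|\gamma\|_n+|\beta^n\xi_0-\gamma|_V+|\xi_1|_V$. Concatenation gives $\Psi_{n+k}(\xi_0)\le\|\gamma'\|_n+\Psi_k(\xi_1)$, and the first statement follows.

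For the second, let $F_n(x)=\Psi_n(x,0)$. Replacing $\gamma$ by $\gamma\pm\beta^{n-k}$ changes its weight and its $V'$-component by a bounded amount. So $F_n$ is $(n,C)$-regular. Take $g_n$ as in \eqref{q:gn}. Its $V'$-component is a sum of at most $n$ independent, symmetric, uniformly bounded terms, so it is $O(\sqrt n)$ in mean square. Hence Lemma~\ref{l:blowup} applies to $F_n$. Since $F_n\ge W_n$, we get $\frac1n\overline F_n\to w$.

On a bounded fundamental domain of $\Gamma$ we have $\Phi_n(x,\zeta)=F_n(x)+O(1)$ by \eqref{q:psi}, and the $x$-marginal of Haar measure has a bounded density. So Proposition~\ref{p:conc} gives $\int_\T\Phi_n=\overline F_n+O(\sqrt n)$.
\end{proof}

\subsection{Salem and Pisot bases}

\begin{prop}\label{p:salem}
If $\beta$ is a Salem number and $A\subseteq\Q(\beta)$, then $w^*=w$.
\end{prop}

\begin{proof}
Let $V^c\ne\{0\}$ be the product of the completions at the infinite places with $|\beta|_v=1$. The closure of its image in $\T$ is a subtorus invariant under $\beta$. It corresponds to a non-zero $\beta$-invariant $\Q$-subspace of the field $K=\Q(\beta)$, so it is all of $\T$.

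Therefore the averages of any non-trivial character of $\T$ over the balls $B_R=\{\zeta\in V^c\,:\,|\zeta|_V\le R\}$ tend to 0. Fix $n\ge D$. Approximating $\Phi_n$ uniformly by trigonometric polynomials, we find an $R$ such that the average of $\Phi_n$ over $\xi+B_R$ is at most $\int_\T\Phi_n+1$ for every $\xi\in V$.

Let $|x|\le1$ and $\xi=(x,0)$. For $\zeta\in B_R$ we have by \eqref{q:psi} and Lemma~\ref{l:torus},
\[ W_{kn}(x)\le\Psi_{kn}(\xi+\zeta)\le C_2+R+\sum_{j=0}^{k-1}\Phi_n(\beta^{jn}\xi+\beta^{jn}\zeta).\]
Multiplication by $\beta$ is a rotation of $B_R$. Averaging over $\zeta$ therefore gives $M_{kn}\le C_2+R+k\big(\int_\T\Phi_n+1\big)$. Divide by $kn$, and let $k\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{prop}\label{p:pisot}
If $\beta$ is a Pisot number and $A\subseteq\Q(\beta)$, then $w^*>w$.
\end{prop}

\begin{proof}
Let $T_n=\max\Phi_n$. We first show that
\begin{equation}\label{q:Tn}
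T_n\le w^*n+C_3\qquad(n\ge D)
\end{equation}
for some constant $C_3$. For $|x|\le1$, concatenating $k$ optimal words of length $L$ gives a word whose digits have weight at most $M_L$. Since $\beta$ contracts $V'$, the $V'$-component of its value is bounded independently of $k$. By \eqref{q:psi} and the regularity of $\Psi_n(\cdot,0)$ this gives $T_{kL}\le kM_L+C_L$. So the subadditive sequence $T_n$ satisfies $\lim_n\frac1nT_n\le w^*$, and \eqref{q:Tn} follows once we know that
\begin{equation}\label{q:super}
T_{2n}\ge2T_n-C .
\end{equation}

Let $\xi$ be a maximiser of $\Phi_n$ in a fixed bounded fundamental domain, and choose $\gamma\in\Gamma$ with $|\beta^n\xi-\gamma|_V\le C$. Choose $y\in\R$ such that, with $\xi'=\xi+(\beta^{-n}y,0)$, the point $\xi''=\beta^n\xi'-\gamma$ has the same first coordinate as $\xi$. Then $y$ and $\xi''$ are bounded, and \eqref{q:psi} gives
\[ \Psi_n(\xi')\ge T_n-C,\qquad\Psi_n(\xi'')\ge T_n-C.\]
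Let $d_1\cdots d_{2n}$ be a word of least weight whose value attains the minimum in $\Psi_{2n}(\xi')\le Cn$. Let $\gamma_1,\gamma_2\in X_n$ be the values of its two halves, and put $\xi'''=\beta^n\xi'-\gamma_1$. Then
\[ \Psi_{2n}(\xi')\ge\|\gamma_1\|_n+\|\gamma_2\|_n+|\beta^n\xi'''-\gamma_2|_V.\]

By \cite[Proposition 3.5]{FS08} there are integers $B\ge1$ and $b_j$, $|j|\le j_0$, with $B=\sum_jb_j\beta^j$ and $\sum_j|b_j|<B$. So $\|d_k\|<mB$ for $j_0<k\le2n-j_0$, since otherwise this relation would lower the weight of the word. The remaining digits have weight $O(n)$.

It follows that $\xi'''$ is bounded. Indeed, its first coordinate is $\sum_{k>n}d_k\beta^{n-k}+O(n\beta^{-n})$, and its $V'$-component is that of $\beta^n\xi'-\sum_{k\le n}d_k\beta^{n-k}$, where $\beta$ acts as a contraction. Hence $\Psi_n(\xi')\le\|\gamma_1\|_n+C$. Moreover, $\xi''-\xi'''$ is a bounded element of $\Gamma$, so by \eqref{q:psi},
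\[ \Psi_n(\xi'')\le\Psi_n(\xi''')+C\le\|\gamma_2\|_n+|\beta^n\xi'''-\gamma_2|_V+C.\]
Adding these estimates gives $2T_n\le\Psi_{2n}(\xi')+C\le T_{2n}+C$. This proves \eqref{q:super} and thus \eqref{q:Tn}.

\vskip .1cm
Since $w^*\ge w>0$, we can fix $\ell\ge D$ with $w^*\ell>C_3+1$. The set $U=\{\Phi_\ell<1\}\subseteq\T$ is open and contains 0, so its Haar measure $u$ is positive. For $\xi\in\T$ let $G(\xi)$ be the number of $j\in\{0,\ldots,k-1\}$ with $\beta^{j\ell}\xi\in U$. The other indices form at most $G+1$ runs. Using Lemma~\ref{l:torus}, with \eqref{q:Tn} applied to each run, we obtain
\[ \Phi_{k\ell}\le G+w^*\ell(k-G)+C_3(G+1).\]
By invariance of Haar measure, $\int_\T G=ku$. Integrating and letting $k\to\infty$ gives
\[ w\le w^*-\frac u\ell\,(w^*\ell-C_3-1)<w^*.\qedhere\]
\end{proof}

\section{The best digit sets in base 2}
We start with the ordinary signed binary case, where the next lemma expresses the minimality of the non-adjacent form from \cite{Rei60}. Write $q=e^{-s}$ and let $z=z(q)\in(1,2)$ be the solution of $z^2-z=2q$. With this substitution,
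\begin{equation}\label{q:wm}
w_m=\sup_{s>0}\frac{\log2-m\log z}s .
\end{equation}

\begin{lemma}\label{l:naf}
For $\beta=2$ and $A=\{1\}$ we have $P(s)=\log z$.
\end{lemma}

\begin{proof}
In a word of least weight and length $n\ge2$ the last digit is $-1$, 0 or 1, since otherwise a carry would lower the weight. So for $N\in\Z$,
\[ \|2N\|_n=\|N\|_{n-1},\qquad\|2N\pm1\|_n=1+\min\big\{\|N\|_{n-1},\|N\pm1\|_{n-1}\big\}\ge\|2N\|_n .\]
For $n\ge3$ this gives $\|4N\pm1\|_n=1+\|N\|_{n-2}$. Hence $Z_n=Z_{n-1}+2qZ_{n-2}$.
\end{proof}

For $A=\{1\}$ Theorem~\ref{t:typical} thus recovers the classical value $\frac13$, as the limit for $s\to0$. To obtain Theorem~\ref{t:binary} we pass through irrational digits. For these there are no relations beyond the binary carries, and the worst case equals the typical case.

\begin{proof}[Proof of Theorem~\ref{t:binary}]
(i) Let $\|\cdot\|_n$ and $Z_n$ refer to the digit set $\{1\}$. Terms with $j\ge n$ vanish modulo $2^n$. So an integer of the stated form is congruent modulo $2^n$ to $\sum_{a\in A}aN_a$ with $\sum_a\|N_a\|_n\le tn$. For any $s>0$ there are at most $e^{stn}Z_n(s)^m$ such tuples $(N_a)$. By Lemma~\ref{l:naf} and \eqref{q:wm}, for a suitable $s$ this is exponentially smaller than $2^n$.

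(ii) Let $A_0=\{a_0,\ldots,a_{m-1}\}$ with $a_i=2^{i/m}$. These numbers are linearly independent over $\Q$. So the weight of $\sum_iN_ia_i$ is the sum of the binary weights of the $N_i$, and $P(s)=m\log z$. As $A_0\not\subseteq\Q$, Theorem~\ref{t:worst} gives $w^*(2,A_0)=w_m$. By Lemma~\ref{l:finite}(ii) there is an $L$ with $M_L(A_0)+1<tL$.

Choose a large $k$ and distinct odd integers $b_1,\ldots,b_{m-1}>1$ with $2^LM_L(A_0)\,|a_i-2^{-k}b_i|\le1$ for all $i\ge1$. Put
\[ A_1=\{1,2^{-k}b_1,\ldots,2^{-k}b_{m-1}\},\qquad A=\{1,b_1,\ldots,b_{m-1}\}.\]
Replacing $a_i$ by $2^{-k}b_i$ changes the value of a word of length $L$ and weight at most $M_L(A_0)$ by at most 1. So $M_L(A_1)\le M_L(A_0)+1$, and hence $w^*(2,A_1)<t$.

A summand $2^{-k}b_i$ in position $j$ is the same as a summand $b_i$ in position $j+k$. Thus $w^*(2,A)\le w^*(2,A_1)<t$, and $M_n(A)<tn$ for all large $n$. Finally, let $N\in[0,2^n)$ be an integer. For the digit set $A$ the differences $N-\gamma$ with $\gamma\in X_n$ are integers and can be added to the last digit. Hence $\|N\|_n\le W_n(2^{-n}N)\le M_n(A)<tn$.
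\end{proof}

\begin{remark}
The proof also shows that $w_m$ is the infimum of both $w(2,A)$ and $w^*(2,A)$ over all sets $A$ of $m$ integers containing 1. Since $\log z$ is comparable to $q$, the supremum in \eqref{q:wm} is attained for $q$ of order $1/(m\log m)$ when $m$ is large. This gives the estimate for $1/w_m$ stated in the introduction.
\end{remark}

\begin{ex}
Let $\beta=2^{1/m}$ with $m\ge2$, and let $A=\{1\}$. A word of length $mn$ splits into $m$ binary words of length $n$ whose contributions are linearly independent over $\Q$. So $P(s)=\log z$, and Theorems~\ref{t:typical} and~\ref{t:worst} give $w=w^*=w_m/m$. In particular every real number has an expansion in base $\sqrt2$ with integer digits of average absolute value at most $w_2/2=0.0866\ldots$, and for almost every number this cannot be improved.
\end{ex}

\begin{thebibliography}{AGK76}

\bibitem[AGK76]{AGK76} R.~Ahlswede, P.~G\'acs and J.~K\"orner. Bounds on conditional probabilities with applications in multi-user communication. {\em Z. Wahrscheinlichkeitstheorie und Verw. Gebiete}, 34:157--177, 1976.

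\bibitem[AW93]{AW93} S.~Arno and F.~S. Wheeler. Signed digit representations of minimal Hamming weight. {\em IEEE Trans. Comput.}, 42:1007--1010, 1993.

\bibitem[Bou01]{Bou01} T.~Bousch. La condition de Walters. {\em Ann. Sci. \'Ecole Norm. Sup.}, 34:287--311, 2001.

\bibitem[Det25]{Det25} C.~P. Dettmann. Beta representations with minimal mean digit. arXiv:2509.08532, 2025.

\bibitem[DK20]{DK20} K.~Dajani and C.~Kalle. Invariant measures, matching and the frequency of 0 for signed binary expansions. {\em Publ. Res. Inst. Math. Sci.}, 56:701--742, 2020. arXiv:1703.06335.

\bibitem[DKL06]{DKL06} K.~Dajani, C.~Kraaikamp and P.~Liardet. Ergodic properties of signed binary expansions. {\em Discrete Contin. Dyn. Syst.}, 15:87--119, 2006.

\bibitem[FF24]{FF24} D.-J. Feng and Z.~Feng. Dimension of homogeneous iterated function systems with algebraic translations. arXiv:2405.03124, 2024.

\bibitem[FH09]{FH09} D.-J. Feng and H.~Hu. Dimension theory of iterated function systems. {\em Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

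\bibitem[FS08]{FS08} C.~Frougny and W.~Steiner. Minimal weight expansions in Pisot bases. {\em J. Math. Cryptol.}, 2:365--392, 2008. arXiv:0803.2874.

\bibitem[Gar62]{Gar62} A.~M. Garsia. Arithmetic properties of Bernoulli convolutions. {\em Trans. Amer. Math. Soc.}, 102:409--432, 1962.

\bibitem[Hoc14]{Hoc14} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. {\em Ann. of Math.}, 180:773--822, 2014.

\bibitem[LS04]{LS04} E.~Lindenstrauss and K.~Schmidt. Invariant sets and measures of nonexpansive group automorphisms. {\em Israel J. Math.}, 144:29--60, 2004.

\bibitem[Mar86]{Mar86} K.~Marton. A simple proof of the blowing-up lemma. {\em IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem[MS06]{MS06} J.~A. Muir and D.~R. Stinson. Minimality and other properties of the width-$w$ nonadjacent form. {\em Math. Comp.}, 75:369--384, 2006.

\bibitem[OAI26]{OAI26} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.

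\bibitem[Rei60]{Rei60} G.~W. Reitwiesner. Binary arithmetic. {\em Advances in Computers}, 1:231--308, 1960.

\bibitem[RV24]{RV24} A.~Rapaport and P.~P. Varj\'u. Self-similar measures associated to a homogeneous system of three maps. {\em Duke Math. J.}, 173:513--602, 2024.

\bibitem[Shm19]{Shm19} P.~Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. {\em Ann. of Math.}, 189:319--391, 2019.

\bibitem[SS16]{SS16} P.~Shmerkin and B.~Solomyak. Absolute continuity of self-similar measures, their projections and convolutions. {\em Trans. Amer. Math. Soc.}, 368:5125--5151, 2016.

\bibitem[Var19]{Var19} P.~P. Varj\'u. On the dimension of Bernoulli convolutions for all transcendental parameters. {\em Ann. of Math.}, 189:1001--1011, 2019.

\end{thebibliography}

\end{document}
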